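\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LN}{\mathcal{L}_{N}}
\newcommand{\EN}{\mathcal{E}_{N}}
\newcommand{\TMN}{\boldsymbol{T}_{M,N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}
\title{Chebyshev collocation and\\ uniform spectral approximation for\\ linear delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collocation at $N$ Chebyshev nodes reduces an evolution operator of a linear delay differential equation to a matrix. Each fixed nonzero eigenvalue is known to be recovered as $N\to\infty$. We prove error bounds that are uniform over the spectrum. Suppose that the time step is at least the delay, and that the coefficients are constant, or analytic and periodic with that step. Then the exact and the computed eigenvalues outside a circle of radius $O(1/N)$ are in one-to-one correspondence, and the corresponding parts of the two operators are similar up to an error $e^{-cN}$. The order $1/N$ is optimal in this class. For coefficients of finite smoothness the radius is $O(1/\log N)$, and we construct equations with spurious eigenvalues of that size. The analysis also covers merely continuous coefficients and steps shorter than the delay.
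\end{abstract}

{\small\noindent{\it Keywords:} delay differential equations, evolution operators, Floquet multipliers, collocation, spurious eigenvalues\\
MSC[2020] 34K08, 34L16, 47A10, 65L03, 65L15, 65L60}

\section{Introduction}\label{s_intro}
The stability of an equilibrium or a periodic orbit of a Delay Differential Equation (DDE) is read from the nonzero eigenvalues, or \emph{multipliers}, of an evolution operator $T$ of the linearized equation \cite{hvl}. This operator acts on a space of functions, and in practice it is replaced by a matrix. The large eigenvalues of the matrix are usually accurate, while the small ones may have nothing to do with $T$. This paper is about where the first group ends.

We study the method of Breda, Maset and Vermiglio \cite{bmv10}, which collocates the equation at $N$ Chebyshev zeros. Their main theorem concerns Lipschitz coefficients and a time step not shorter than the delay. It gives the convergence of each multiplier, with its multiplicity and eigenspace. The rate depends on the smoothness of the corresponding solutions, as made precise in \cite{bmv12,bmv15}; see the summary in \cite[Section 2.3]{blv}. The theory has been extended to renewal equations \cite{bl18}, the method has been recast in piecewise form \cite{blv}, and And\`o, Bosco, Breda and Liessi \cite{abbl} have recently unified the convergence proofs. In these results the multiplier is fixed first, and both the required $N$ and the error constant depend on it in an unspecified way. The estimates in \cite{wsvd} for the discretized generator likewise hold on fixed compact sets. Bueler \cite{bueler} gives \emph{a posteriori} bounds for the multipliers above a prescribed modulus, for delays that are multiples of the period. Wu and Michiels \cite{wm} give a practical procedure for choosing $N$ so as to capture the characteristic roots of an autonomous equation in a given half-plane. For differential operators without delay, the number of reliable eigenvalues is a classical question \cite{wt,zhang}. We know of no corresponding \emph{a priori} theorem for evolution operators of DDEs.

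Theorem \ref{t_main} below is such a theorem, for the unmodified method and for systems with arbitrary discrete and distributed delays. Let the step be at least the delay, and let the equation be autonomous, or periodic and analytic. Then there is a circle of radius $O(1/N)$ outside which $T$ and the matrix have the same number of eigenvalues. The two associated invariant subspaces, whose dimension may grow like $N$, are within $e^{-cN}$ of each other, and so are the restrictions of the two operators to them. Every multiplier $\mu$ outside the circle is paired with a computed one $\mu_N$ such that
\[
|\mu-\mu_N|\le|\mu|\,e^{-cN|\mu|},
\]
with $c$ independent of $\mu$ and $N$. A second bound gives the error $e^{-cN}$ when the multipliers are not clustered. For $x'(t)=x(t-1)$, a fixed positive fraction of all the computed eigenvalues is thus exponentially accurate, and the order of the radius cannot be lowered. For Lipschitz or $C^k$ coefficients we obtain the radius $O(1/\log N)$, and we show that this order is optimal as well. The theorem also dispenses with the Lipschitz condition of \cite{bmv10}, since continuity is enough for convergence.

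General perturbation bounds for compact operators, such as those of \cite{gb}, do not give the radius $1/N$. The available bound on $\|T-T_N\|$, with $T_N$ the collocation operator, is $O(1/N)$, and the available bound on the resolvent is $e^{C/|\mu|}$. Together they reach only $|\mu|\approx1/\log N$. We go further by splitting an approximate Floquet solution into a smooth part and a part controlled by its residual. This is in the spirit of the frequency splitting of Melenk and Sauter \cite{ms} for the Helmholtz equation. The obstacle specific to DDEs is that a Floquet solution changes size by a factor of order $N$ over one period, while interpolation is nonlocal. We overcome it with a weight that compensates this change and in which Chebyshev interpolation is still uniformly accurate. The classical tools used elsewhere are credited where they appear.

Section \ref{s_model} describes the equations, Section \ref{s_not} fixes the notation and Section \ref{s_discr} recalls the method. Section \ref{s_conv} contains the analysis and ends with the main theorem. Section \ref{s_appl} treats equilibria and periodic orbits and proves the two optimality statements. The lemmas on interpolation, resolvents and regularity are proved in Appendix \ref{s_app}.

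\section{Model, state space and evolution operator}\label{s_model}
To study the evolution from time $s$ to time $r>s$, we translate and rescale time so that $s=0$ and $r=1$. The maximum delay $\tau>0$ is then measured in units of $r-s$. We set
\[
q:=\lceil\tau\rceil ,
\]
so that the main theorem of \cite{bmv10} concerns $q=1$. We consider the system
\begin{equation}\label{dde}
x'(t)=(Gx)(t):=\int_{[-\tau,0]}A(t,\theta)\,x(t+\theta)\,d\nu(\theta),
\end{equation}
where $\nu$ is a Borel probability measure and $A:[0,1]\times[-\tau,0]\to\mathbb{C}^{d\times d}$ is a Borel function. Atoms of $\nu$ correspond to discrete delays. Outside $[0,1]$ we extend $A$ with period $1$ in $t$; the extension may jump at the integers.

\begin{assumption}\label{a_coef}
There are $a>0$ and a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that $|A|\le a$ and $|A(t,\theta)-A(t',\theta)|\le\omega(|t-t'|)$ for $t,t'\in[0,1]$ and all $\theta$. We distinguish four cases.
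\begin{itemize}
\item[\rm(H0)] Nothing more is assumed.
\item[\rm(H1)] For some $k\ge1$, each $A(\cdot,\theta)$ is $C^k$ on $\mathbb{R}$ and $|\partial_t^jA|\le a$ for $j\le k$.
\item[\rm(H2)] For some $\sigma>0$, each $A(\cdot,\theta)$ is smooth on $\mathbb{R}$ and $|\partial_t^jA|\le a\,j!\,\sigma^{-j}$ for all $j$.
\item[\rm(H3)] $A$ does not depend on $t$.
\end{itemize}
In the last three cases $\omega$ is taken linear, with the slope given by the bound on $\partial_tA$.
\end{assumption}

This assumption is in force throughout. No regularity in $\theta$ is required. The equations of \cite{bmv10} satisfy (H0) with a linear $\omega$: take $\nu$ proportional to $\delta_0+\delta_{-\tau}+(1+K_c(\theta))\,d\theta$, where $K_c(\theta)$ is the Lipschitz constant in $t$ of their integral kernel.

We use the Hilbert spaces
\[
X:=H^1(-\tau,0;\mathbb{C}^d),\qquad X^\pm:=H^1(-\tau,1;\mathbb{C}^d),\qquad L^2:=L^2(0,1;\mathbb{C}^d),
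\]
and write $y_t(\theta):=y(t+\theta)$ for $\theta\in[-\tau,0]$, and
\[
Dy:=y'-Gy.
\]
Let $\varphi\in X$ and $g\in L^2$. By Picard iteration and Gronwall's inequality, the problem $Dy=g$ on $[0,1]$, $y_0=\varphi$, has a unique solution
\begin{equation}\label{UV}
y=U\varphi+Vg,
\end{equation}
and the norms of $U:X\to X^\pm$ and $V:L^2\to X^\pm$ are bounded in terms of $a$ and $\tau$. The evolution operator is
\[
T:X\to X,\qquad T\varphi:=(U\varphi)_1 .
\]
Its power $T^q$ is compact (Lemma \ref{l_sing}). Hence its nonzero spectrum consists of isolated eigenvalues $\mu$ of finite algebraic multiplicity, and the resolvent has at $\mu$ a pole whose order is the ascent $\ell(\mu)$. The usual state space of continuous functions gives the same multipliers and generalized eigenspaces, because $T^q$ maps that space into $X$.

\section{Preliminaries and notation}\label{s_not}
The norm of $X$ and the operator norm on $X$ are denoted by $\|\cdot\|$, and the norm of $L^2$ by $\|\cdot\|_2$. The letters $C\ge1$ and $c\in(0,1]$, with or without subscripts, denote constants that depend only on $d$, $\tau$, $a$, and on $k$ under (H1) or $\sigma$ under (H2). They may change from one occurrence to the next.

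Let $\LN$ be the operator of Lagrange interpolation at the Chebyshev zeros
\[
\Omega_N:=\left\{\sin^2\frac{(2i-1)\pi}{4N}\ :\ i=1,\ldots,N\right\}\subset(0,1),
\]
and set
\[
\EN:=(I-\LN)G:X^\pm\to L^2,\qquad \gamma_N:=\omega(1/N)+1/N .
\]

A real parameter $R\ge2$ selects the part of the spectrum under study, roughly $|\mu|>R^{-1/q}$. Errors are expressed through
\begin{equation}\label{eta}
\eta=\eta(N,R):=
\begin{cases}
e^{CR}\gamma_N&\text{under (H0)},\\
e^{CR}N^{-k}&\text{under (H1)},\\
e^{CR-cN}&\text{under (H2)},\\
(CR/N)^N&\text{under (H3)}.
\end{cases}
\end{equation}
The pair $(N,R)$ is \emph{admissible} if $\eta\le1/2$. A statement about admissible pairs is asserted for a suitable choice of $C$ and $c$ in \eqref{eta}. It remains true if $C$ is increased or $c$ is decreased. In the proofs we make such changes finitely many times, keeping the symbol $\eta$, for the following two purposes.
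\begin{itemize}
\item[(a)] For any given constant $C_1$, admissibility can be made to imply $N\ge C_1R$ and $C_1\gamma_N\le1$.
\item[(b)] A bound $e^{C_1R}\eta$ can be replaced by $\eta$, and is then at most $1/2$. Under (H3) this uses $R\le N$.
\end{itemize}

\section{Discretization of the evolution operator}\label{s_discr}
Given $\varphi\in X$, the collocation solution $u\in X^\pm$ equals $\varphi$ on $[-\tau,0]$, is a polynomial of degree at most $N$ on $[0,1]$, and satisfies \eqref{dde} on $\Omega_N$. Equivalently, $u_0=\varphi$ and $u'=\LN Gu$ on $[0,1]$. This is the case $\alpha=1$ of the problem
\begin{equation}\label{hom}
Du=-\alpha\,\EN u\ \text{ on }[0,1],\qquad u_0=\varphi,\qquad \alpha\in[0,1].
\end{equation}
When \eqref{hom} is uniquely solvable we set $T_{N,\alpha}\varphi:=u_1$. Thus $T_{N,0}=T$, and $T_N:=T_{N,1}$ is the collocation operator.

Let $X_M\subset X$ consist of the continuous functions that are polynomials of degree at most $M$ on each interval $[-j,-j+1]\cap[-\tau,0]$, $j=1,\ldots,q$. For $M\ge N$ this space is invariant under $T_N$. We denote by $\TMN$ the matrix of $T_N|_{X_M}$ in any basis, and identify coordinate vectors with elements of $X_M$. The matrix has order $d(qM+1)$. For $q=1$ and a Lagrange basis it is the matrix of \cite{bmv10}, where its entries are listed. The use of piecewise polynomials for $q>1$ follows \cite{bmv12,abbl}. Integrals are assumed to be evaluated exactly.

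\section{Convergence analysis}\label{s_conv}
Sections \ref{s_conv1} and \ref{s_conv2} show that the method is well defined and reduce the study of $\TMN$ to that of $T_N$. Section \ref{s_conv3} proves consistency and stability with explicit dependence on $R$. Section \ref{s_conv4} draws the conclusions for the spectrum.

\subsection{Convergence of $T_N$ to $T$ in norm}\label{s_conv1}
\begin{proposition}\label{p_norm}
If $C\gamma_N\le1$, then \eqref{hom} has a unique solution for all $\varphi\in X$ and $\alpha\in[0,1]$, and $\|u\|_{X^\pm}\le C\|\varphi\|$. The operators $T_{N,\alpha}$ are norm continuous in $\alpha$, their $q$-th powers are compact, and
\begin{equation}\label{norm}
\|(T_{N,\alpha}-T)\varphi\|\le C\|\EN U\varphi\|_2\le C\gamma_N\|\varphi\|.
\end{equation}
\end{proposition}
\begin{proof}
Let $\tilde A$ be the piecewise linear interpolant of $A$ in $t$ on the uniform mesh of step $1/N$ in $[0,1]$, and let $\tilde G$ be the corresponding operator. Then $|\tilde A|\le a$, $|A-\tilde A|\le\omega(1/N)$ and $|\partial_t\tilde A|\le N\omega(1/N)$. For $y\in X^\pm$, Sobolev's and Minkowski's inequalities give
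\[
\max_{[0,1]}|(G-\tilde G)y|\le C\omega(1/N)\|y\|_{X^\pm},\qquad
\|(\tilde Gy)'\|_2\le CN\gamma_N\|y\|_{X^\pm}.
\]
Apply \eqref{ET} to $(G-\tilde G)y$, and \eqref{wint} with $\delta=1$ to $\tilde Gy$. We obtain
\begin{equation}\label{EN}
\|\EN y\|_2\le C\gamma_N\|y\|_{X^\pm}.
\end{equation}
By \eqref{UV}, problem \eqref{hom} reads $(I+\alpha V\EN)u=U\varphi$. If $\gamma_N$ is small, $V\EN$ has norm at most $1/2$ on $X^\pm$, and the unique solution is
\[
u=U\varphi-\alpha(I+\alpha V\EN)^{-1}V\EN U\varphi .
\]
This gives the bounds and the continuity in $\alpha$. The operator $\EN$ factors through the compact embedding of $X^\pm$ in the continuous functions, so $T_{N,\alpha}-T$ is compact. Since $T^q$ is compact, so is $T_{N,\alpha}^q$.
\end{proof}

\subsection{Spectra of $T_N$ and $\TMN$}\label{s_conv2}
The following reduction is known \cite{bmv10,bmv12}.
\begin{proposition}\label{p_matrix}
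If $C\gamma_N\le1$ and $M\ge N$, then $T_N$ and $\TMN$ have the same nonzero eigenvalues, with the same Jordan chains.
\end{proposition}
\begin{proof}
The range of $T_N^q$ lies in $X_M$. The generalized eigenspace of a nonzero eigenvalue is mapped onto itself by $T_N$, so it lies in $X_M$ too.
\end{proof}

\subsection{Uniform consistency and stability}\label{s_conv3}
For $R\ge2$, Lemma \ref{l_circle} provides a circle $\Gamma=\{|\mu|=\varrho\}$, independent of $N$, such that
\begin{equation}\label{circle}
R\le\varrho^{-q}\le2R,\qquad \|(\mu-T)^{-1}\|\le e^{CR}\quad(\mu\in\Gamma).
\end{equation}
Note that $1<\varrho^{-1}\le2R$. Let $\cM$ be the sum of the generalized eigenspaces of $T$ for the multipliers outside $\Gamma$. For functions on $(-\infty,1]$ we write
\begin{equation}\label{star}
|v|_*:=\sup_{t\le1}\varrho^{-t}|v(t)|.
\end{equation}

\begin{proposition}\label{p_cons}
If $(N,R)$ is admissible, then $\|(T_N-T)\varphi\|\le\eta\|\varphi\|$ for all $\varphi\in\cM$.
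\end{proposition}
\begin{proof}
Under (H0) this follows from \eqref{norm}. In the other cases we use, for $n\ge1$,
\[
(T|_{\cM})^{-n}\varphi=-\frac1{2\pi\ii}\oint_\Gamma\mu^{-n}(\mu-T)^{-1}\varphi\,d\mu .
\]
By \eqref{circle}, this vector has norm at most $e^{CR}\varrho^{-n}\|\varphi\|$. Hence $U\varphi$ extends to a solution $v$ of \eqref{dde} on $(-\infty,1]$ with $v_{-n}=(T|_{\cM})^{-n}\varphi$ and $|v|_*\le e^{CR}\|\varphi\|$. Lemma \ref{l_reg} with $f=0$ gives $\|\EN U\varphi\|_2\le\eta\|\varphi\|$, and \eqref{norm} concludes the proof.
\end{proof}

Stability is harder, because it concerns functions that have only one derivative. Fix $\mu\in\Gamma$. Let $Y_\mu$ be the space of locally square integrable $y:\mathbb{R}\to\mathbb{C}^d$ with $y(t+1)=\mu y(t)$. With $\delta:=\varrho/(1-\varrho)$, define
\begin{equation}\label{W}
W(t):=\left(\frac{t+\delta}{\delta}\right)^{3/4}\left(\frac{1+\delta}{1-t+\delta}\right)^{1/4},\qquad t\in[0,1].
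\end{equation}
Then $W(0)=1$ and $W(1)=1+1/\delta=\varrho^{-1}$. The rule $W(t+1)=\varrho^{-1}W(t)$ therefore extends $W$ to a continuous increasing function on $\mathbb{R}$, and $W|y|$ is $1$-periodic for $y\in Y_\mu$. We put $\|y\|_W:=\|Wy\|_2$, so that
\begin{equation}\label{equiv}
\|y\|_2\le\|y\|_W\le2R\|y\|_2 .
\end{equation}
The exponents in \eqref{W} are chosen so that the interpolation estimate \eqref{wint} holds uniformly in $\delta$. The next inequality is the main step of the paper.

\begin{proposition}\label{p_key}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. If $(N,R)$ is admissible and $\mu\in\Gamma$, then every $y\in Y_\mu\cap H^1_{\rm loc}$ satisfies
\[
\|\EN y\|_W\le\tfrac12\|Dy\|_W+\eta\|y\|_W .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: shifts.} Since $W|y|$ is periodic, the shift $y\mapsto y(\cdot-\xi)$ has norm at most $\sup_tW(t)/W(t-\xi)$ on $Y_\mu$. For $0\le\xi\le\tau$ this is at most $\varrho^{-q}\le2R$. Minkowski's inequality gives
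\begin{equation}\label{GW}
\|Gy\|_W\le CR\|y\|_W,\qquad \|(Gy)'\|_W\le CR(\|y\|_W+\|y'\|_W),
\end{equation}
the second bound for $y\in Y_\mu\cap H^1_{\rm loc}$.

Let $\lambda$ be the principal logarithm of $\mu$, so that $|\lambda|\le CR$. We claim that
\begin{equation}\label{shift}
\|e^{\lambda\xi}y(\cdot-\xi)\|_W\le(1+2R|\xi|)^2\|y\|_W,\qquad|\xi|\le1/2 .
\end{equation}
By \eqref{W}, $W(t)/W(t')\le1+(t-t')/\delta$ for $0\le t'\le t\le1$, and $1/\delta\le2R$. For $\xi\ge0$ we apply this at most twice, since $[t-\xi,t]$ contains at most one integer, and we use $|e^{\lambda\xi}|\le1$. For $\xi<0$ we have $W(t)\le W(t-\xi)$, and $|e^{\lambda\xi}|=\varrho^{-|\xi|}\le1+2R|\xi|$ by convexity. This proves \eqref{shift}.

\emph{Step 2: an approximate primitive.} For an integer $K\ge R$ consider the Jackson kernel
\[
\Psi(\xi):=b_K\left(\frac{\sin\pi K\xi}{\sin\pi\xi}\right)^6,
\]
with $b_K$ chosen so that $\int_{-1/2}^{1/2}\Psi=1$, and let $\Phi(\xi):=\operatorname{sgn}(\xi)\int_{|\xi|}^{1/2}\Psi$. The kernel $\Psi$ is a nonnegative trigonometric polynomial of period $1$ and degree less than $3K$. Since $b_K\le CK^{-5}$, for $|\xi|\le1/2$ we have
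\[
\Psi(\xi)\le CK(1+K|\xi|)^{-6},\qquad|\Phi(\xi)|\le C(1+K|\xi|)^{-5}.
\]
Define two operators on $Y_\mu$ by
\begin{align*}
(Sg)(t)&:=\int_{-1/2}^{1/2}\Psi(\xi)e^{\lambda\xi}g(t-\xi)\,d\xi,\\
(Qg)(t)&:=\int_{-1/2}^{1/2}\Phi(\xi)e^{\lambda\xi}g(t-\xi)\,d\xi .
\end{align*}
By \eqref{shift}, $\|S\|_W\le C$ and $\|Q\|_W\le C/K$. On the periodic function $e^{-\lambda t}g(t)$, the operators $S$ and $Q$ act by convolution with $\Psi$ and $\Phi$. As a distribution on $\mathbb{R}/\mathbb{Z}$, $\Phi'$ is the unit mass at $0$ minus $\Psi$. Hence $Qg\in H^1_{\rm loc}$ and
\begin{equation}\label{Qprime}
(Qg)'=\lambda Qg+g-Sg .
\end{equation}

\emph{Step 3: the splitting.} By \eqref{GW} we can fix $K=\lceil C_1R\rceil$ so that $\|(G-\lambda)Q\|_W\le1/2$. Set
\[
g:=(I-(G-\lambda)Q)^{-1}Dy,\qquad w:=Qg,\qquad v:=y-w .
\]
Then $\|g\|_W\le2\|Dy\|_W$. From \eqref{Qprime} we get $Dw=Dy-Sg$, and therefore
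\begin{equation}\label{split}
Dv=Sg,\qquad\|w\|_W+\|w'\|_W\le C\|Dy\|_W .
\end{equation}
Now \eqref{wint}, \eqref{GW} and \eqref{split} give
\begin{equation}\label{rough}
\|\EN w\|_W\le\frac CN\|(Gw)'\|_W\le\frac{CR}N\|Dy\|_W .
\end{equation}

\emph{Step 4: the smooth part.} Put $m:=\|y\|_W+\|Dy\|_W$. We have
\[
(Sg)(t)=\sum_{|n|<3K}g_ne^{(\lambda+2\pi\ii n)t},\qquad|g_n|\le\int_0^1|e^{-\lambda t}g(t)|\,dt\le2R\|g\|_W .
\]
Since $|e^{\lambda t}|=\varrho^t$, it follows that $|(Sg)^{(j)}|_*\le CR^2m\,(CR)^j$ for all $j\ge0$. Moreover $\|y'\|_W\le CRm$ by \eqref{GW}, so that $\max_{[0,1]}|v|\le CRm$ by \eqref{split} and Sobolev's inequality. As $\varrho^{-t}|v(t)|$ is periodic, $|v|_*\le CR^2m$. Lemma \ref{l_reg} and \eqref{equiv} give $\|\EN v\|_W\le\eta m$. Adding \eqref{rough},
\[
\|\EN y\|_W\le(CR/N+\eta)\|Dy\|_W+\eta\|y\|_W .
\]
By (a) and (b) of Section \ref{s_not}, the first coefficient can be made at most $1/2$.
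\end{proof}

\begin{proposition}\label{p_stab}
If $(N,R)$ is admissible, then $\mu-T_{N,\alpha}$ is invertible for all $\mu\in\Gamma$ and $\alpha\in[0,1]$, and $\|(\mu-T_{N,\alpha})^{-1}\|\le e^{CR}$.
\end{proposition}
\begin{proof}
Let $\varphi\in X$ and $\psi:=(T_{N,\alpha}-\mu)\varphi$. We first show that
\begin{equation}\label{apriori}
\|(T_{N,\alpha}-T)\varphi\|\le\eta\|\varphi\|+CR^2\|\psi\| .
\end{equation}
Under (H0) this follows from \eqref{norm}, so assume one of the other cases. Let $u$ solve \eqref{hom}, so that $u_1-\mu u_0=\psi$. The function $y(t):=u(t)-t\psi(0)$ on $[0,1]$ satisfies $y(1)=\mu y(0)$. It thus extends to an element of $Y_\mu\cap H^1_{\rm loc}$. The difference $h:=u-y\in X^\pm$ satisfies
\[
h(t)=t\psi(0)\ \text{ on }[0,1],\qquad h(\theta)=\mu^{-1}\big(h(\theta+1)-\psi(\theta)\big)\ \text{ on }[-\tau,0].
\]
Applying the second identity $q$ times gives $\|h\|_{X^\pm}\le C\varrho^{-q}\|\psi\|\le CR\|\psi\|$. By \eqref{hom} and \eqref{EN}, on $[0,1]$,
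\[
Dy=-\alpha\EN y-g,\qquad g:=\alpha\EN h+Dh,\qquad\|g\|_2\le CR\|\psi\| .
\]
Proposition \ref{p_key} now yields $\|Dy\|_W\le2\eta\|y\|_W+2\|g\|_W$. We also have $\|y\|_2\le C(\|\varphi\|+\|\psi\|)$ by Proposition \ref{p_norm}. Using \eqref{equiv}, we conclude that
\[
\|Du\|_2\le\|Dy\|_2+\|Dh\|_2\le\eta\|\varphi\|+CR^2\|\psi\| .
\]
This proves \eqref{apriori}, since $(T_{N,\alpha}-T)\varphi=(VDu)_1$ by \eqref{UV}.

From \eqref{circle} and \eqref{apriori},
\[
\|\varphi\|\le e^{CR}\|(T-\mu)\varphi\|\le e^{CR}\big(\eta\|\varphi\|+CR^2\|\psi\|\big).
\]
By (b), the first term on the right is at most $\|\varphi\|/2$. Hence $\|\varphi\|\le e^{CR}\|\psi\|$. In particular $\mu$ is not an eigenvalue of $T_{N,\alpha}$. As $T_{N,\alpha}^q$ is compact and $\mu\ne0$, it belongs to the resolvent set.
\end{proof}

\subsection{Uniform convergence for the spectrum of $T$}\label{s_conv4}
Let $\cM_N$ be the sum of the generalized eigenspaces of $\TMN$ for its eigenvalues outside $\Gamma$. The clustering of the exact spectrum at a multiplier $\mu$ is measured by
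\[
\kappa(\mu):=\prod_{0<|\mu'-\mu|\le|\mu|/2}\left(\frac{|\mu|}{|\mu'-\mu|}\right)^{\ell(\mu')},
\]
where $\mu'$ runs over the distinct multipliers and an empty product is $1$.

\begin{theorem}\label{t_main}
Let Assumption \ref{a_coef} hold. There are constants $C$ and $c$, depending only on $d$, $\tau$, $a$ and, where relevant, $k$ or $\sigma$, with the following property. Let $R\ge2$ and $M\ge N$, suppose that $\eta=\eta(N,R)$ in \eqref{eta} is at most $1/2$, and let $\Gamma$ be the circle in \eqref{circle}. Then $\TMN$ is well defined, and the following hold.
\begin{itemize}
\item[(i)] Neither $T$ nor $\TMN$ has an eigenvalue on $\Gamma$. They have the same number $n\le CR$ of eigenvalues outside $\Gamma$, counted with algebraic multiplicity.
\item[(ii)] There is an isomorphism $J:\cM\to\cM_N$ such that, for all $\varphi\in\cM$,
\[
\|J\varphi-\varphi\|\le\eta\|\varphi\|,\qquad\|J^{-1}\TMN J\varphi-T\varphi\|\le\eta\|\varphi\| .
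\]
\item[(iii)] The eigenvalues of $T$ and of $\TMN$ outside $\Gamma$ can be listed as $\mu_1,\ldots,\mu_n$ and $\mu_{1,N},\ldots,\mu_{n,N}$ so that, for every $j$,
\[
\frac{|\mu_j-\mu_{j,N}|}{|\mu_j|}\le\min\left\{\eta^{\,c|\mu_j|^q},\ \big(\kappa(\mu_j)\,\eta\big)^{1/\ell(\mu_j)}\right\}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{p_matrix} we may work with $T_N$.

(i) By Propositions \ref{p_norm} and \ref{p_stab}, the spectral projections for the exterior of $\Gamma$,
\[
P_\alpha:=I-\frac1{2\pi\ii}\oint_\Gamma(\mu-T_{N,\alpha})^{-1}d\mu,
\]
are defined and norm continuous for $\alpha\in[0,1]$, and $\|P_\alpha\|\le e^{CR}$. Their rank is therefore constant. The ranges of $P_0$ and $P_1$ are $\cM$ and $\cM_N$, and $\dim\cM\le CR$ by Lemma \ref{l_circle}.

(ii) As in the classical theory \cite{osborn,chatelin}, take $J:=P_1|_{\cM}$. For $\varphi\in\cM$,
\[
J\varphi-\varphi=-\frac1{2\pi\ii}\oint_\Gamma(\mu-T_N)^{-1}(T_N-T)(\mu-T)^{-1}\varphi\,d\mu .
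\]
Here $(\mu-T)^{-1}\varphi\in\cM$. So \eqref{circle} and Propositions \ref{p_cons} and \ref{p_stab} give $\|J\varphi-\varphi\|\le\eta\|\varphi\|$. Thus $J$ is injective, it is onto by (i), and $\|J^{-1}\|\le2$. The second bound follows from Proposition \ref{p_cons} and the identity
\[
J^{-1}T_NJ\varphi-T\varphi=J^{-1}P_1(T_N-T)\varphi .
\]

(iii) We adapt a path argument from matrix perturbation theory \cite{bek}. The eigenvalues of $(1-\alpha)T|_{\cM}+\alpha J^{-1}T_NJ$ can be written as $n$ continuous functions $\mu_j(\alpha)$ of $\alpha\in[0,1]$ \cite[Theorem II.5.2]{kato}. Put $\mu_j:=\mu_j(0)$ and $\mu_{j,N}:=\mu_j(1)$. By (ii), for each $j$ and $\alpha$ there is a unit vector $\varphi\in\cM$ with
\begin{equation}\label{pseudo}
\|(\mu_j(\alpha)-T)\varphi\|\le\eta .
\end{equation}
Fix $j$ and define
\[
p(x)=\sum_{i=0}^mp_ix^i:=\prod_{|\mu'-\mu_j|\le|\mu_j|/2}\left(x-\frac{|\mu'-\mu_j|}{|\mu_j|}\right)^{\ell(\mu')},
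\]
\[
x_*:=\min\left\{\frac14,\ \max_{\alpha\in[0,1]}\frac{|\mu_j(\alpha)-\mu_j|}{|\mu_j|}\right\}.
\]
By Lemma \ref{l_local}, $1\le m\le C|\mu_j|^{-q}\le CR$. We may assume $x_*>0$. Every $x\in[0,x_*]$ equals $|\mu_j(\alpha)-\mu_j|/|\mu_j|$ for some $\alpha$. The triangle inequality, Lemma \ref{l_local} and \eqref{pseudo} therefore give $|p|\le e^{CR}\eta$ on $[0,x_*]$.

By Bernstein's lemma, a polynomial of degree $m$ bounded by $1$ on $[-1,1]$ is bounded by $(3+\sqrt{10})^m\le7^m$ on the disc of radius $3$ about $0$. Hence $|p(x)|\le7^me^{CR}\eta$ for complex $|x|\le x_*$. Cauchy's estimates and (b) give
\[
4^m|p_i|\,x_*^i\le\eta,\qquad i=0,\ldots,m .
\]
For $i=m$ this reads $(4x_*)^m\le\eta<1$. So $x_*<1/4$, which means that $x_*$ bounds the relative error, and $x_*\le\eta^{1/m}\le\eta^{c|\mu_j|^q}$. For $i=\ell(\mu_j)$ we have $|p_i|=1/\kappa(\mu_j)$, which gives the other bound.
\end{proof}

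For fixed $R$, part (ii) presents the computed operator as an $O(\eta)$ perturbation of a fixed matrix. Finite dimensional perturbation theory then gives the convergence of each multiplier and generalized eigenspace, as in \cite{bmv10}, now also for continuous coefficients. In the autonomous case it recovers the rate $(C/N)^N$. The main gain is that $R$ may grow with $N$. Let $\Sigma(\cdot)$ denote the spectrum together with $0$, and let $d_H$ be the Hausdorff distance.

\begin{corollary}\label{c_global}
Put $L_N:=N$ under {\rm(H2)} or {\rm(H3)}, and $L_N:=\log(1/\gamma_N)$ otherwise. For every sufficiently small $c_1>0$, all large $N$ and all $M\ge N$, Theorem \ref{t_main} applies with $R=c_1L_N$ and $\eta\le e^{-cL_N}$. The exact and computed eigenvalues outside a circle of radius at most $CL_N^{-1/q}$ are then in one-to-one correspondence, with
\[
|\mu_j-\mu_{j,N}|\le|\mu_j|\exp(-cL_N|\mu_j|^q).
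\]
Moreover, $d_H(\Sigma(T),\Sigma(\TMN))\le CL_N^{-1/q}$. Here $C$ depends also on $c_1$.
\end{corollary}
\begin{proof}
The first two assertions follow from \eqref{eta} and Theorem \ref{t_main}. For the last, eigenvalues inside $\Gamma$ are within $CL_N^{-1/q}$ of $0$, and $x\exp(-cL_Nx^q)\le CL_N^{-1/q}$ for all $x>0$.
\end{proof}

\begin{remark}\label{r_integer}
If $\nu$ is carried by the integers, then the bounds in (H1) and (H2) are needed only on $[0,1]$, and the periodic extension may jump. Indeed, smoothness across the integers is used only in Lemma \ref{l_reg}. For integer delays its proof applies with all derivatives taken piecewise on the intervals $[-n,-n+1]$.
\end{remark}

\section{Applications and optimality}\label{s_appl}
Linearization at an equilibrium leads to (H3). Linearization of an analytic equation with constant discrete delays at a periodic orbit leads to (H2), since the orbit is analytic \cite{nussbaum}. In both cases Corollary \ref{c_global} shows that no multiplier of modulus above $CN^{-1/q}$ is missed, and that no computed eigenvalue of that modulus is spurious. The first example shows that the range $R\le cN$ is optimal for every $q$.

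\begin{proposition}\label{p_sharp1}
Let $q$ be a positive integer and consider $x'(t)=x(t-q)$. For large $N$ and $M\ge N$, at least $cN$ eigenvalues of $\TMN$ approximate distinct multipliers with relative error at most $e^{-cN}$. On the other hand, the equality of the two counts in Theorem \ref{t_main}(i) fails for $R\ge CN$.
\end{proposition}
\begin{proof}
The characteristic equation is $\lambda e^{q\lambda}=1$. Its roots $\lambda_n$, $n\in\mathbb{Z}$, are simple, and $q\lambda_n$ is the $n$-th branch of the Lambert function at $q$. As $|n|\to\infty$ we have \cite{lambert}
\[
q\lambda_n=2\pi\ii n-\log(2\pi\ii n/q)+o(1).
\]
Hence $|\lambda_n|\le C(1+|n|)$ and $|\lambda_n-\lambda_m|\ge c|n-m|$. The multipliers are $\mu_n=e^{\lambda_n}$. They are distinct because $\mu_n^{-q}=\lambda_n$, and so they are simple \cite[Chapter 7]{hvl}. For large $R$, at least $cR$ of them lie outside $\Gamma$. By Proposition \ref{p_matrix}, $\TMN$ has at most $qN+1$ nonzero eigenvalues. This proves the second assertion.

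If $0<|\mu_m-\mu_n|\le|\mu_n|/2$, then
\[
c|n-m|\le|\mu_m^{-q}-\mu_n^{-q}|\le C|\lambda_n|\,\frac{|\mu_m-\mu_n|}{|\mu_n|}.
\]
For $\mu_n$ outside $\Gamma$ we have $|\lambda_n|\le2R$, and thus
\[
\kappa(\mu_n)\le\prod_{i\ge1}\max\{1,CR/i\}^2\le e^{2CR}.
\]
The first assertion follows from the second bound in Theorem \ref{t_main}(iii), with $R$ a small multiple of $N$.
\end{proof}

For Lipschitz coefficients and $q=1$, Corollary \ref{c_global} gives the radius $O(1/\log N)$. The second example shows that no finite amount of smoothness improves this order. It perturbs the classical equation with small solutions in which the delayed coefficient has mean zero \cite[Chapter 8]{hvl}.

\begin{proposition}\label{p_sharp2}
Let $k\ge1$ and $\tau=1$. There are a sequence $N_j\to\infty$ and two equations satisfying {\rm(H1)}, each having $1$ as its only multiplier, such that the following hold for $N=N_j$ and $M\ge N$.
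\begin{itemize}
\item[(i)] For the first equation, with $d=2$, $\TMN$ has an eigenvalue of modulus between $((8k+4)\log N)^{-1}$ and $3/4$.
\item[(ii)] For the second, with $d=1$, $\TMN$ has an eigenvalue whose distance from $1$ is between $\frac12N^{-2k-1}$ and $2N^{-2k-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: a family of equations.} Let $E_{ij}$ be the $2\times2$ matrix units and $\beta(t):=\sin2\pi t$. For real $1$-periodic functions $\psi\in C^{k+1}$ and $\chi\in C^k$, put $Z:=I+\psi E_{12}$ and consider
\begin{equation}\label{ex}
x'(t)=\big(\chi E_{12}+ZE_{21}Z^{-1}\big)(t)\,x(t)+\big(\beta'ZE_{11}Z^{-1}\big)(t)\,x(t-1).
\end{equation}
Suppose that $\chi=\psi'+\varepsilon$ for a constant $\varepsilon\ge0$. The number $1/z$ is a multiplier if and only if there is a nonzero solution on $\mathbb{R}$ with $x(t-1)=zx(t)$. For such functions, the periodic substitution $x=Z(e^{z\beta}\zeta_1,\zeta_2)^T$ turns \eqref{ex} into
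\[
\zeta_1'=\varepsilon e^{-z\beta}\zeta_2,\qquad\zeta_2'=e^{z\beta}\zeta_1 .
\]
The monodromy matrix $Y(z)$ of this system has determinant $1$. So $1/z$ is a multiplier if and only if
\[
F(z):=\operatorname{tr}Y(z)-z-1/z=0 .
\]
If $\varepsilon=0$, then $\operatorname{tr}Y\equiv2$, and the only multiplier is $1$. If $\varepsilon>0$ and $z>0$, all terms of the Picard series for $Y(z)$ have nonnegative entries. The terms of order $0$ and $2$ give
\[
\operatorname{tr}Y(z)\ge2+\varepsilon\int_0^1e^{z\beta}dt\int_0^1e^{-z\beta}dt\ge2+\frac{\varepsilon e^z}9,
\]
because each of the sets $\{\pm\beta\ge1/2\}$ has measure $1/3$ in $[0,1]$. Thus $F(2\log(1/\varepsilon))>0$ for small $\varepsilon$, while $F(2)\to-1/2$ as $\varepsilon\to0$. For all small $\varepsilon>0$ there is therefore a multiplier in the interval
\begin{equation}\label{interval}
\left(\frac1{2\log(1/\varepsilon)},\ \frac12\right).
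\end{equation}

\emph{Step 2: choice of $N_j$.} We choose recursively powers of two $N_1<N_2<\cdots$ and real trigonometric polynomials $\psi_j$ of period $1$. Suppose that those with index less than $j$ are chosen, and let $\bar\psi_j:=\sum_{i<j}\psi_i$. Consider \eqref{ex} with $(\psi,\chi)=(\bar\psi_j,\bar\psi_j'+\varepsilon)$, and the scalar equation $x'=(\bar\psi_j'+\varepsilon)x$, whose multiplier is $e^\varepsilon$. These two auxiliary equations satisfy (H2) uniformly for $\varepsilon\in(0,1]$.

Take $\varepsilon=N^{-2k-1}$ and apply Corollary \ref{c_global}. For large $N$, the multiplier in \eqref{interval} is computed with relative error at most $e^{-cN/\log N}$, and $e^\varepsilon$ with relative error at most $e^{-cN}$. Here $c$ depends on $\bar\psi_j$ but not on $N$. We can thus choose $N_j$ so large that the matrices of the two auxiliary equations, with $N=N_j$ and $\varepsilon=\varepsilon_j:=N_j^{-2k-1}$, have eigenvalues as described in (i) and (ii).

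\emph{Step 3: choice of $\psi_j$.} The points $\sin^2(m\pi/(4N_j))$, $1\le m<2N_j$, have mutual distance at least $cN_j^{-2}$ modulo $1$. Those with $m$ odd form $\Omega_{N_j}$, and those with $m$ even include every $\Omega_{N_i}$ with $i<j$. Place at each point of $\Omega_{N_j}$ a copy of a fixed smooth odd bump, scaled to width $cN_j^{-2}$ and to slope $\varepsilon_j$ at its centre. This gives a periodic function $\psi_j$ with
\[
\psi_j=0,\ \psi_j'=\varepsilon_j\ \text{ on }\Omega_{N_j},\qquad\psi_j=\psi_j'=0\ \text{ on }\Omega_{N_i}\ (i<j),
\]
and with $C^{k+1}$ norm at most $C\varepsilon_jN_j^{2k}=C/N_j$, where $C$ depends only on $k$. Trigonometric polynomials are dense in the periodic $C^{k+1}$ functions, and remain dense under finitely many such interpolation conditions. So we may take $\psi_j$ to be a trigonometric polynomial, at the price of doubling $C$.

\emph{Step 4: conclusion.} The series $\psi:=\sum_j\psi_j$ converges in $C^{k+1}$. Take \eqref{ex} with $\chi=\psi'$ as the first equation, and $x'=\psi'x$ as the second. Each has $1$ as its only multiplier. On $\Omega_{N_j}$ we have $\psi=\bar\psi_j$ and $\psi'=\bar\psi_j'+\varepsilon_j$. Collocation uses the coefficients only at the nodes, so for $N=N_j$ the matrices are those of the auxiliary equations of Step 2.
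\end{proof}

Part (ii) also shows that the infinite order of convergence stated in \cite{bmv10} needs more than the Lipschitz assumption made there. This agrees with the later formulation in \cite{bmv12} and with the experiments in \cite{blv}.

The optimality results above use integer values of $\tau$. For a prescribed noninteger $\tau$, in particular when the step is longer than the delay, we do not claim that the exponent $1/q$ is the best possible. We have not optimized the constants, and rounding errors are not considered.

\appendix
\section{Appendix}\label{s_app}
For a continuous $f$ on $[0,1]$, let $E_{N-1}(f)$ be its error of best uniform approximation by polynomials of degree less than $N$. The first estimate below is due to Erd\H{o}s and Tur\'an \cite{et}.

\begin{lemma}\label{l_int}
For $\delta>0$ let $W_\delta(t):=(t+\delta)^{3/4}(1-t+\delta)^{-1/4}$. With an absolute constant $C$,
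\begin{align}
\|(I-\LN)f\|_2&\le CE_{N-1}(f),&&f\text{ continuous},\label{ET}\\
\|W_\delta(I-\LN)f\|_2&\le CN^{-1}\|W_\delta f'\|_2,&&f\in H^1(0,1).\label{wint}
\end{align}
\end{lemma}
\begin{proof}
Put $t=\sin^2(\xi/2)$, $\xi\in[0,\pi]$. Then $dt=\sqrt{t(1-t)}\,d\xi$, and the nodes correspond to $\xi_i=(2i-1)\pi/(2N)$. Exactness of Gauss--Chebyshev quadrature gives
\[
\|\LN f\|_2^2\le\int_0^\pi|\LN f|^2d\xi=\frac\pi N\sum_{t\in\Omega_N}|f(t)|^2\le\pi\max|f|^2 .
\]
Since $\LN$ reproduces polynomials of degree less than $N$, \eqref{ET} follows.

By density it suffices to prove \eqref{wint} for scalar polynomials $f$. For $b\in\{0,1\}$ define polynomials $\pi_n$ of degree $n$ in $t$ by
\[
\pi_n:=\cos n\xi\quad(b=0),\qquad\pi_n:=\frac{\sin(n+\frac12)\xi}{\sin(\xi/2)}\quad(b=1).
\]
They are orthogonal for $t^bd\xi$, with squared norms in $[\pi/2,\pi]$. They satisfy $-\partial_\xi(t^b\partial_\xi\pi_n)=n(n+b)t^b\pi_n$, and $\partial_\xi\pi_n$ vanishes at $0$ and $\pi$. For $f=\sum f_n\pi_n$, integration by parts therefore gives
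\begin{equation}\label{energy}
\sum n^2|f_n|^2\le C\int_0^\pi|\partial_\xi f|^2t^bd\xi .
\end{equation}
Let $n\ge N$. If $b=0$ and $n$ is an odd multiple of $N$, then $\LN\pi_n=0$. Otherwise $n=2jN+m$ or $n=2jN-m-b$, with $j\ge1$ and $0\le m<N$. In that case $\LN\pi_n=\pm\pi_m$, because $2N\xi_i$ is an odd multiple of $\pi$. For each $m$, the indices $n\ge N$ associated with it satisfy
\[
\sum n^{-2}\le2\sum_{j\ge1}((2j-1)N)^{-2}\le3N^{-2}.
\]
Orthogonality, the Cauchy--Schwarz inequality and \eqref{energy} now give
\[
\int_0^\pi|f-\LN f|^2t^bd\xi\le\frac C{N^2}\sum_{n\ge N}n^2|f_n|^2\le\frac C{N^2}\int_0^\pi|\partial_\xi f|^2t^bd\xi .
\]
Add the inequality for $b=1$ to $\delta$ times the one for $b=0$, and return to the variable $t$:
\[
\int_0^1|f-\LN f|^2\frac{t+\delta}{\sqrt{t(1-t)}}\,dt\le\frac C{N^2}\int_0^1|f'|^2(t+\delta)\sqrt{t(1-t)}\,dt .
\]
Finally, $t\le(t+\delta)/(1-t+\delta)\le1/(1-t)$, so that
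\[
(t+\delta)\sqrt{t(1-t)}\le W_\delta(t)^2\le\frac{t+\delta}{\sqrt{t(1-t)}}.
\]
This proves \eqref{wint}.
\end{proof}

\begin{lemma}\label{l_sing}
The operator $T^q$ is compact, and its singular values satisfy $s_j(T^q)\le C_0/j$.
\end{lemma}
\begin{proof}
We have $T^q\varphi=y_q$, where $y$ solves the periodically extended equation \eqref{dde} on $[0,q]$ with $y_0=\varphi$. Since $q\ge\tau$, the equation holds on $[q-\tau,q]$. Hence
\[
\|T^q\varphi\|\le C\|y\|_{L^2(-\tau,q)},\qquad\|y\|_{H^1(-\tau,q)}\le C\|\varphi\| .
\]
Divide $[-\tau,q]$ into $m$ equal intervals. The $\varphi$ for which $y$ has mean zero on each of them form a closed subspace of codimension at most $dm$. On it, Poincar\'e's inequality gives $\|T^q\varphi\|\le C\|\varphi\|/m$. So $T^q$ is within $C/m$ of an operator of rank at most $dm$.
\end{proof}

The next lemma follows the classical determinant approach to resolvent bounds; compare \cite{gb}. We use two known facts. First, let $H$ be an operator of finite rank on a Hilbert space with $\det(I-H)\ne0$. Then \cite[Theorem V.5.1]{gk}
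\begin{equation}\label{carleman}
\|(I-H)^{-1}\|\le|\det(I-H)|^{-1}\prod_j(1+s_j(H)).
\end{equation}
The second is Cartan's minimum modulus estimate \cite[Chapter I, Theorem 11]{levin}. Let $\Delta$ be holomorphic and bounded by $B$ on $|z|\le2e\rho$, with $\Delta(0)=1$, and let $0<\epsilon\le1$. Then
\begin{equation}\label{cartan}
\log|\Delta(z)|\ge-\left(2+\log\frac{3e}{2\epsilon}\right)\log B
\end{equation}
for $|z|\le\rho$, outside discs whose radii sum to at most $4\epsilon\rho$.

\begin{lemma}\label{l_circle}
For every $R\ge2$ there is a circle $\Gamma=\{|\mu|=\varrho\}$ in the resolvent set of $T$ for which \eqref{circle} holds. At most $CR$ eigenvalues of $T$, counted with algebraic multiplicity, lie outside $\Gamma$.
\end{lemma}
\begin{proof}
Let $n:=\lceil24C_0R\rceil$. Truncating the singular value decomposition, write $T^q=F+E$, where $F$ has rank at most $n$, $s_j(F)\le C_0/j$ and $\|E\|\le C_0/n$. For $|z|\le12R$ we have $\|zE\|\le1/2$ and
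\[
I-zT^q=(I-zE)(I-H(z)),\qquad H(z):=z(I-zE)^{-1}F .
\]
Here $H(z)$ has rank at most $n$ and $s_j(H(z))\le n/j$. The holomorphic function $\Delta(z):=\det(I-H(z))$ satisfies $\Delta(0)=1$ and
\[
|\Delta(z)|\le\prod_j(1+s_j(H(z)))\le\prod_{j=1}^n\left(1+\frac nj\right)=\binom{2n}n\le4^n .
\]
Apply \eqref{cartan} with $\rho=2R$ and $\epsilon=1/32$. The exceptional discs have total diameter at most $R/2$. So some circle $|z|=\varrho^{-q}$ with $\varrho^{-q}\in[R,2R]$ avoids them. On it $|\Delta|\ge e^{-CR}$, and \eqref{carleman} gives $\|(I-zT^q)^{-1}\|\le e^{CR}$. Now \eqref{circle} follows from
\[
(\mu-T)^{-1}=\sum_{i=0}^{q-1}\mu^{-1-i}T^i\,(I-\mu^{-q}T^q)^{-1}.
\]
By Weyl's inequality and Lemma \ref{l_sing}, the $j$-th largest eigenvalue of $T^q$ has modulus at most $(C_0^j/j!)^{1/j}\le eC_0/j$. This gives the count.
\end{proof}

\begin{lemma}\label{l_local}
Let $\mu_0$ be a multiplier, and let $\mu'$ run over the distinct multipliers with $|\mu'-\mu_0|\le|\mu_0|/2$. Then $\sum\ell(\mu')\le C|\mu_0|^{-q}$. Moreover, for $|\mu-\mu_0|\le|\mu_0|/4$ and $\|\varphi\|=1$,
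\[
\prod_{\mu'}\left(\frac{|\mu-\mu'|}{|\mu_0|}\right)^{\ell(\mu')}\le\exp(C|\mu_0|^{-q})\,\|(\mu-T)\varphi\| .
\]
\end{lemma}
\begin{proof}
Let $R_0:=\max\{2,(2/|\mu_0|)^q\}$, and let $\varrho_0$ be the radius given by Lemma \ref{l_circle} for $R_0$. Since $|\mu_0|\le\|T\|\le C$, we have $R_0\le C|\mu_0|^{-q}$ and $c|\mu_0|\le\varrho_0\le|\mu_0|/2$. Let $\zeta$ run over the distinct multipliers with $|\zeta|>\varrho_0$. These include all the $\mu'$, and $\sum\ell(\zeta)\le CR_0$. The function
\[
\mu\mapsto(\mu-T)^{-1}\prod_\zeta b_\zeta(\mu)^{\ell(\zeta)},\qquad b_\zeta(\mu):=\frac{\varrho_0}2\left(\frac1\zeta-\frac1\mu\right),
\]
is holomorphic for $|\mu|\ge\varrho_0$, including at infinity. On $|\mu|=\varrho_0$ we have $|b_\zeta|\le1$. By the maximum principle, its norm is at most $e^{CR_0}$ throughout.

For $|\mu-\mu_0|\le|\mu_0|/4$ we have $|b_\zeta(\mu)|\ge c|\mu-\zeta|/|\zeta|$. If $|\zeta-\mu_0|\le|\mu_0|/2$, this is at least $c|\mu-\zeta|/|\mu_0|$. Otherwise it is at least $c$, because $|\mu-\zeta|\ge|\zeta-\mu_0|/2$ and $|\zeta|\le3|\zeta-\mu_0|$. There are at most $CR_0$ factors, so the inequality follows when $\mu$ is not a multiplier. When it is, the left-hand side vanishes.
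\end{proof}

The last lemma is a quantitative form of the fact that solutions defined in the whole past inherit the regularity of the equation; compare \cite{nussbaum}. For the approximation theorems of Jackson and Bernstein see \cite[Chapter 7]{dl}.

\begin{lemma}\label{l_reg}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, fix a constant $C_2$, and let $(N,R)$ be admissible. Let $v$ be a locally absolutely continuous solution of $v'=Gv+f$ on $(-\infty,1]$, with $f$ smooth. Suppose that, in the norm \eqref{star},
\[
|v|_*\le m,\qquad|f^{(j)}|_*\le m\,(C_2R)^j\quad(j\ge0).
\]
Then $\|\EN v\|_2\le\eta m$.
\end{lemma}
\begin{proof}
We may take $m=1$. Let $a_i$ be the bound on $|\partial_t^iA|$ in Assumption \ref{a_coef}, with $a_i=0$ for $i\ge1$ under (H3). Define
\[
m_0:=1,\qquad m_{j+1}:=2R\sum_{i=0}^j\binom ji a_i\,m_{j-i}+(C_2R)^j,
\]
where $j\le k$ under (H1). A shift by $\theta\in[-\tau,0]$ increases $|\cdot|_*$ by a factor at most $\varrho^{-\tau}\le2R$. By the equation, Leibniz's rule and induction on $j$, the following derivatives exist and satisfy
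\[
|v^{(j)}|_*\le m_j,\qquad\max_{[0,1]}|(Gv)^{(j)}|\le|(Gv)^{(j)}|_*\le m_{j+1}.
\]
By \eqref{ET} it remains to bound $E_{N-1}(Gv)$.

Under (H1), $m_{k+1}\le CR^{k+1}$. Jackson's theorem gives $E_{N-1}(Gv)\le CR^{k+1}N^{-k}$.

Under (H2), $\sum m_jx^j/j!$ is the Taylor series of the solution of
\[
B'(x)=\frac{2Ra}{1-x/\sigma}B(x)+e^{C_2Rx},\qquad B(0)=1,
\]
which is holomorphic for $|x|<\sigma$. Gronwall's inequality gives
\[
\sum_{j\ge0}m_{j+1}\frac{(\sigma/2)^j}{j!}=B'(\sigma/2)\le e^{CR}.
\]
So $Gv$ extends holomorphically to the complex $\sigma/2$-neighbourhood of $[0,1]$, where it is bounded by $e^{CR}$. Bernstein's theorem gives $E_{N-1}(Gv)\le e^{CR-cN}$.

Under (H3), $m_j\le(CR)^j$. Taylor's formula and $R\le N$ give
\[
E_{N-1}(Gv)\le\frac{(CR)^{N+1}}{N!}\le\left(\frac{C_3R}N\right)^N.\qedhere
\]
\end{proof}

\end{document}
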